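# The Square-Root Barrier for Efficient Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online allocation of $m$ capacitated resources to $T$ requests drawn independently from a known distribution on $n$ types. A classical booking limit policy earns within $O(\sqrt{(m+n)T})$ of the optimal online policy. A large literature replaces $\sqrt T$ by a logarithm or a constant, either under conditions on the distribution or with constants that depend on it. We prove that efficient policies cannot achieve such an improvement in general, unless PSPACE = BPP. For every fixed $\varepsilon>0$, it is PSPACE-hard to approximate the optimal online reward within $(m+n)^{1/2-\varepsilon}\sqrt T$, even when all capacities are large and $T$ exceeds any prescribed power of $m+n$. The result holds for unit-size requests with at most two eligible resources each, and also for network revenue management. Thus the classical guarantee is the best possible in polynomial time, up to a factor $(m+n)^{\varepsilon}$.

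## 1. Introduction

A decision maker holds $m$ resources with fixed capacities and faces $T$ requests, one per period. The requests are drawn independently from a known distribution on $n$ types. Each must be served or turned away on arrival. Serving it earns a reward in $[0,1]$ and uses up capacity. This setting includes capacitated online matching, network revenue management (NRM), and the finite-support case of the allocation model of Jiang and Zhang (2020). We write $\nu=m+n$.

The optimal online policy solves a dynamic program whose state space is exponential in $m$, so one looks for efficient substitutes. Booking limits taken from a linear program fall short by $O(\sqrt{\nu T})$. Much effort has gone into replacing $\sqrt T$ by $\log T$ or a constant. Each such result restricts the distribution or has constants that depend on it, and Jiang and Zhang (2020) close by asking for near-optimal policies in more general settings.

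These results bound the *regret* against a prophet who sees all requests in advance. For general distributions even the optimal online policy can have regret of order $\sqrt T$ (Arlotto and Gurvich 2019). This does not tell us how close an efficient policy can come to the optimal *online* policy. With one resource and unit sizes, for example, an efficient policy can be exactly optimal. We call the shortfall against the optimal online policy the *loss*. Our question is whether some efficient policy has loss polynomial in $\nu$ and $\log T$ on every instance, or at least loss substantially below $\sqrt T$.

### 1.1. Main Results and Contributions

The answer is negative, and we identify the best achievable exponents of both $T$ and $\nu$. Theorem 1 shows that, for any fixed $\varepsilon>0$ and $d$, approximating the optimal online reward within $\nu^{1/2-\varepsilon}\sqrt T$ is PSPACE-hard on instances with $T\ge\nu^d$. Theorem 2 deduces that, unless PSPACE = BPP, no efficient policy guarantees a loss of at most
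$$\nu^{1/2-\varepsilon}\sqrt T+\mathrm{poly}(\nu)\,T^{1/2-\varepsilon}.$$
Unless PSPACE = MA, policies with this guarantee do not even exist as polynomial-size circuits. Unlimited offline training of a compact policy therefore does not help. Both theorems hold for matching and for NRM.

There are two obstacles to such a result. First, large capacities make the problem almost convex, so a policy can hedge between the choices of a combinatorial gadget. We address this by starting from an interactive proof, whose soundness survives hedging. Second, identically distributed arrivals provide no stages. The same requests can arrive in every period, and feasibility depends only on totals.

Most of the paper deals with the second obstacle. We use the fluctuations of one frequent request type, a normalized random walk $W_t$, in three ways.

1. Its fine digits at intermediate times supply the verifier's coins. They also impose deadlines on the policy's messages.
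2. Both $W_t$ and $W_t^2-t/T$ are martingales, and together they determine $t$. Rare requests that act as bets on their final values induce a good policy to record the path of the walk in its own resource consumption.
3. The fine digits of $W_T$ select a random consistency test, which a transportation network then carries out.

### 1.2. Other Related Literature

Square-root guarantees for policies based on the fluid relaxation go back to Gallego and van Ryzin (1997) and Cooper (2002). For a fixed distribution with finite support, bounded regret was obtained by Jasin and Kumar (2012) under non-degeneracy. Arlotto and Gurvich (2019), Bumpensanti and Wang (2020) and Vera and Banerjee (2021) removed that condition. For continuous distributions under regularity conditions, polylogarithmic bounds appear in Lueker (1998), Arlotto and Xie (2020), Jiang and Zhang (2020), Jiang, Ma and Zhang (2022) and Chen and Wang (2025). Besbes, Kanoria and Kumar (2022) and Zhang (2026) find the polynomial regret rates that arise when there is little mass near an acceptance cutoff. The lower bounds in this literature measure the prophet's informational advantage and do not bound the loss.

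The closest hardness results concern online matching with unit capacities. Papadimitriou, Pollner, Saberi and Wajc (2021) prove that approximating the optimal online reward within some constant factor is PSPACE-hard when the arrival distributions vary over time. Teng and Yang (2026) prove APX-hardness for identically distributed arrivals, even with unit rewards and two neighbors per type. With unit capacities and rewards in $[0,1]$, the total reward is at most $m$. Both results are therefore compatible with an efficient policy whose loss is $O(m)$ for every $T$. We exclude this possibility, although we do not recover their constant-factor gaps.

Interactive proofs were used to prove hardness of stochastic optimization by Condon, Feigenbaum, Lund and Shor (1997). Our starting point, Lemma 2, writes the protocol of Lund et al. (1992) and Shamir (1992), in the form due to Shen (1992), as linear inequalities. It is a hardness statement for a multistage linear program of the kind conjectured by Dyer and Stougie (2006). We use it only as a tool; our contribution is the passage to stationary allocation problems.

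## 2. Problem Formulation

Resource $j$ has capacity $c_j$. In each period the request has type $i$ with probability $p_i$, independently of the past. We consider two models.

- In the *assignment model*, serving type $i$ with resource $j$ earns $r_{ij}\in[0,1]$ and consumes $d_{ij}$ units of $j$. A *matching instance* has all $d_{ij}=1$, and each type has a positive reward at no more than two resources.
- In the *NRM model*, accepting type $i$ earns $r_i\in[0,1]$ and consumes $d_{ij}\ge0$ units of every resource $j$.

A policy $\pi$ decides irrevocably, uses only the requests seen so far, and never exceeds a capacity. Let $V^\pi$ be its expected reward, and define
$$V^{\rm on}=\max_\pi V^\pi,\qquad \mathrm{Loss}(\pi)=V^{\rm on}-V^\pi .$$
Let $V^{\rm off}\ge V^{\rm on}$ be the expected reward of a prophet who may also serve requests fractionally.

All data are rational. A policy is *efficient* if it is a randomized algorithm that receives the instance and runs in time polynomial in $T$ and the length of the data.

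The *booking limit policy* solves the fluid linear program, in which type $i$ has demand $Tp_i$. It rounds a basic optimal solution down and serves requests until the resulting quotas run out. Its guarantee is classical.

**Lemma 1.** *In either model, the booking limit policy satisfies*
$$V^{\rm off}-V^\pi\le \nu+\tfrac12\sum_i\sqrt{Tp_i},$$
*where the sum is over types with a positive reward. In particular, its loss is at most $\frac32\sqrt{\nu T}$.*

*Proof.* The prophet's expected allocation is feasible for the fluid program. A basic solution has at most $\nu$ positive variables, so rounding costs at most $\nu$. If type $i$ arrives $X_i$ times, its unused quota costs at most $\mathbb E(Tp_i-X_i)^+\le\frac12\sqrt{Tp_i}$. The last claim follows from the Cauchy–Schwarz inequality and the trivial bound $\mathrm{Loss}(\pi)\le T$. ∎

## 3. Hardness of a Time-Homogeneous Control Problem

In this section we reduce the PSPACE-complete problem of deciding a quantified Boolean formula to a convex control problem. Its cost will depend only on time averages of the controls and on the endpoint of a random walk. Section 4 turns this control problem into an allocation instance. Constants in $O(\cdot)$ are absolute, and the longer proofs are in the appendix.

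### 3.1. A Linear Game

Consider a player who chooses a number $z_1$, sees a coin $\xi_1$, chooses $z_2$, and so on.

**Lemma 2.** *From a quantified Boolean formula one can compute, in polynomial time, an integer $K$ and a function*
$$\Phi(z,\xi)=\sum_i(a_i\cdot z+a_i'\cdot\xi-\beta^0_i)^+,\qquad a_i,a_i'\in\{0,\pm1\}^K,$$
*with polynomially bounded integers $\beta_i^0$, such that the following hold.*

*(a) If the formula is true, there are functions $z_k=z_k(\xi_1,\dots,\xi_{k-1})\in\{0,1\}$ with $\Phi(z,\xi)=0$ for all $\xi\in\{0,1\}^K$.*

*(b) Suppose the formula is false. Let $\mathcal G_1\subseteq\dots\subseteq\mathcal G_K$ be $\sigma$-fields, and let $z_k\ge0$ and $\xi_k\in\{0,1\}$ be bounded random variables. Assume that $z_k,\xi_1,\dots,\xi_{k-1}$ are $\mathcal G_k$-measurable and that $|\mathbb P(\xi_k=1\mid\mathcal G_k)-\frac12|\le\frac1{4K}$. Then $\mathbb E\,\Phi(z,\xi)\ge\frac12$.*

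Let $N$ be the least power of two that exceeds $K$, the number of terms of $\Phi$, every $|\beta_i^0|$, and a sufficiently large absolute constant.

### 3.2. Creating Stages from One Random Walk

Let $\Gamma\ge1$ be an integer and let $D\ge N^{48}$ be a power of two. Both are chosen in Section 4.3, and all estimates are uniform in them. Set
$$\alpha=\frac1{2\Gamma},\qquad T=4\Gamma^2(2\Gamma-1)D^2,\qquad \sigma=\sqrt{\alpha(1-\alpha)T}=(2\Gamma-1)D .$$
Then $\sigma$, $T$ and $\alpha T$ are multiples of $D$, and
$$T\le4\Gamma\sigma^2\le4\sigma^3. \tag{1}$$
Let $S_t$ count the successes in the first $t$ of a sequence of independent trials with success probability $\alpha$. Put $W_t=(S_t-\alpha t)/\sigma$, and let $\mathcal F_t$ be generated by $S_0,\dots,S_t$.

**Lemma 3.** *(a) For $0\le x\le\sigma$, a binomial variable with variance at most $\sigma^2$ deviates from its mean by at least $x\sigma$ with probability at most $2e^{-x^2/4}$.*

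*(b) If $A\subseteq\mathbb Z$ has period $P$ and density $\mu$, and $t'-t=\tau T>0$, then*
$$|\mathbb P(S_{t'}\in A\mid\mathcal F_t)-\mu|\le P/(\sigma\sqrt\tau).$$

*Proof.* Part (a) follows from Bernstein's inequality. For (b), the binomial variable $X=S_{t'}-S_t$ is unimodal. Hence the total variation distance between $X$ and $X+1$ equals the largest atom of $X$, which is at most $(\operatorname{Var}X)^{-1/2}=1/(\sigma\sqrt\tau)$. Average over the shifts $X,X+1,\dots,X+P-1$. ∎

A *control* is a sequence of $\mathcal F_t$-measurable vectors $u_t$, $0\le t<T$, with coordinates in $[0,1]$. Write $\bar u=\frac1T\sum_tu_t$. The next lemma encodes the game in these averages. Coordinate $k$ is charged for disagreeing with coin $k$, so changing message $k$ after seeing that coin does not pay.

**Lemma 4.** *One can compute $I\le3N^2$ vectors $a_i\in\{0,\pm1\}^K$, explicit functions $\phi_i:\mathbb R^2\to\mathbb R$, and a number $\theta_1$, all independent of $\Gamma$ and $D$, with the following properties. The values and Lipschitz constants of the $\phi_i$ are bounded by $N^{O(1)}$. The quantity*
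$$\mathrm{val}_1=\min_u\ \mathbb E\sum_{i=1}^I\Big(a_i\cdot\bar u+\frac1T\sum_{t=0}^{T-1}\phi_i(t/T,W_t)\Big)^+ \tag{2}$$
*is at most $\theta_1+O(N^{-2})$ if the formula is true, and at least $\theta_1+\frac1{2N}-O(N^{-2})$ if it is false.*

### 3.3. Removing the Dependence on Time

The cost in (2) refers to the time and to the whole path. We remove both by adding coordinates that we call *sensors*. The process
$$Y_t=(W_t,\ W_t^2-t/T)$$
is a martingale, and $\phi_i(t/T,W_t)=\psi_i(Y_t)$ for $\psi_i(x)=\phi_i(x_1^2-x_2,x_1)$.

A sensor $v$ is paid in proportion to $\lambda_v(Y_T)\bar u_v$, where $\lambda_v$ is affine. Its expected payment is largest when $u_{v,t}=\mathbf 1\{\lambda_v(Y_t)>0\}$. It therefore records the time that $Y$ spends in a half-plane. Enough half-planes recover any Lipschitz function, and the payments can be set so that false recording does not help.

**Lemma 5.** *For each $\psi=\psi_i$ one can compute, in time $N^{O(1)}$, rationals $\rho\in(0,1]$ and $\beta$ and a family of rational affine functions $\lambda_v$ such that*
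$$\Big|\rho\sum_vu_v-\beta-\psi(x)\Big|\le N^{-4}+\rho\sum_v\big(\lambda_v(x)^+-\lambda_v(x)u_v\big) \tag{3}$$
*for all $x\in[-N,N]^2$ and all $u_v\in[0,1]$. The size of the family, its coefficients, $|\beta|$ and $1/\rho$ are bounded by $N^{O(1)}$.*

**Remark.** Lemma 5 combines two familiar ideas. One is approximation by threshold units through a Fourier expansion, as in Barron (1993). The other is the elicitation of an expectation through bets, as in Savage (1971).

We now give each coordinate $v$ a rate $\rho_v\in(0,1]$ and two *ports* $v^+$ and $v^-$, with loads
$$y_{v^+}=\rho_v\bar u_v,\qquad y_{v^-}=\rho_v(1-\bar u_v).$$
For a set $A$ of ports, let $y(A)=\sum_{j\in A}y_j$. We call a rational number *computable* if it can be computed in time polynomial in $N$ and $T$.

**Lemma 6.** *One can compute in time $N^{O(1)}$ rates $\rho_v$, polynomials $g_j$ of degree at most two, sets of ports $A_1,\dots,A_I$ and thresholds $\beta_i\ge0$, all independent of $\Gamma$ and $D$, with the following property. For a computable $\theta_2$, the quantity*
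$$\mathrm{val}_2=\min_u\ \mathbb E\Big[\sum_jg_j(W_T)\,y_j+\sum_{i=1}^I\big(y(A_i)-\beta_i\big)^+\Big] \tag{4}$$
*is at most $\theta_2+O(N^{-2})$ if the formula is true, and at least $\theta_2+\frac1{2N}-O(N^{-2})$ if it is false. There is a power of two $M$, with $N^2\le M\le N^{O(1)}$, that bounds the number of ports, $I$, all $\beta_i$, all $1/\rho_v$, and the absolute values of all coefficients of the $g_j$.*

*Proof.* Keep the $K$ original coordinates, with rate one. For each $i$, add a separate family of sensors from Lemma 5, with the rate $\rho$ given there. In the $i$th term of (2), replace the average of $\phi_i$ by $\rho\sum_v\bar u_v-\beta$. Add the cost $-\rho_v\lambda_v(Y_T)\bar u_v$ for every sensor.

By the martingale property, the expected added cost is $\mathcal E(u)-\theta'$, where
$$\mathcal E(u)=\sum_{v,t}\frac{\rho_v}T\,\mathbb E\big[\lambda_v(Y_t)^+-\lambda_v(Y_t)u_{v,t}\big]\ge0,\qquad \theta'=\sum_{v,t}\frac{\rho_v}T\,\mathbb E\,\lambda_v(Y_t)^+ .$$
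The number $\theta'$ is a sum of binomial expectations, so it is computable.

By Lemma 3(a), $Y_t\notin[-N,N]^2$ with probability at most $2e^{-N/4}$. On that event the left side of (3) is still at most $N^{O(1)}$. Average (3) over $t$ and sum over $i$. This shows that the replacement changes the objective of (2) by at most
$$IN^{-4}+N^{O(1)}e^{-N/4}+\mathcal E(u)=O(N^{-2})+\mathcal E(u).$$
Every control therefore costs at least $\mathrm{val}_1-\theta'-O(N^{-2})$. Conversely, take an optimal control for (2) and set $u_{v,t}=\mathbf 1\{\lambda_v(Y_t)>0\}$ for the sensors. Then $\mathcal E(u)=0$, and the cost is at most $\mathrm{val}_1-\theta'+O(N^{-2})$.

To obtain the form (4), let $g_{v^+}(w)=-\lambda_v(w,w^2-1)$ for sensors, and let all other $g_j$ vanish. Write $\bar u_k=y_{k^+}$ and $-\bar u_k=y_{k^-}-1$ for the original coordinates. If a threshold is negative, replace it by zero. This shifts the objective by a known constant because $y\ge0$. Now apply Lemma 4. ∎

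## 4. Hardness of Online Resource Allocation

From here on we assume $D\ge M^{400}$. We first express (4) as the expected cost of a transportation problem. We then build allocation instances in which that problem can be solved during the last few periods.

### 4.1. A Network That Selects a Random Test

Let $H=M^{-7}\sigma$, $U=M^{-13}\sigma$ and $L=2M^8$. For an integer $\ell$, let $i(\ell)\in\{1,\dots,I\}$ be congruent to $\ell$ modulo $I$, and put $w_\ell=-M+\ell M^{-7}$.

The nodes are a source $o$, the ports, and sinks $s=1,\dots,2L$. *Level* $\ell\in\{1,\dots,L\}$ consists of the large sink $2\ell-1$ and the small sink $2\ell$. Each node has an allowance:
$$b_o=\alpha T-M\sigma,\qquad b_j=0\ \text{ for ports},\qquad b_{2\ell-1}=H-U\beta_{i(\ell)},\qquad b_{2\ell}=U\beta_{i(\ell)}.$$
There is an arc from $o$, and from every port $j$, to every sink $s$. If $s$ is in level $\ell$, the costs are
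$$\gamma_{os}=4sM^{-9},\qquad \gamma_{js}=2\ell M^{-9}+M^{-13}\Big(g_j(w_\ell)+I\cdot\mathbf 1\{s\text{ large},\ j\in A_{i(\ell)}\}\Big). \tag{5}$$
All costs lie in $(0,1)$. For node loads $x$ and a flow $f\ge0$, let $\mathrm{ex}_j=x_j+f^{\rm in}_j-f^{\rm out}_j-b_j$, and define
$$C(x)=\min_{f\ge0}\ \sum_e\gamma_ef_e+\sum_j\mathrm{ex}_j^+ . \tag{6}$$
The function $C$ is convex and 1-Lipschitz in the $\ell_1$ norm. A control $u$ induces the load vector $x(u)$ that has $S_T$ at the source, $Uy_j$ at port $j$, and zero at the sinks.

The excess at the source fills the sinks in order. The port loads then enter the first level with room, where they face the test assigned to that level.

**Lemma 7.** *For a computable $\theta_3$,*
$$\mathrm{val}_3:=\min_u\mathbb E\,C(x(u))=\theta_3+M^{-26}\sigma\,\big(\mathrm{val}_2+O(1/M)\big).$$

### 4.2. Matching and NRM Blocks

We define one instance with horizon $T$ in each model and call it a *block*. Let $\zeta=M^{-72}$ and $Q=\zeta^2\sigma^2/2$. Every node is a resource, and the NRM block has one extra resource. Let $\Lambda=1$ for the matching block, and let $\Lambda$ be the number of nodes for the NRM block.

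The table lists the types. Here $\mathbf 1$ is the all-ones vector, including the extra resource, and $\mathbf e_j$ is a unit vector.

| Type | Expected arrivals | Matching: resource (reward) | NRM: consumption | NRM: $\Lambda\times$ reward |
|---|---|---|---|---|
| background | $\alpha T$ | $o$ (1) | $\mathbf e_o$ | $1$ |
| control $v$ | $\rho_vU$ | $v^-$ (1), $v^+$ (1) | $\mathbf 1-\mathbf e_{v^-}+\mathbf e_{v^+}$ | $\Lambda$ |
| arc $e=(j,s)$ | $\zeta\sigma^2$ | $j$ (1), $s$ $(1-\gamma_e)$ | $\mathbf 1-\mathbf e_j+\mathbf e_s$ | $\Lambda-\gamma_e$ |
| local, at node $j$ | $\zeta\sigma^2$ | $j$ (1) | $\mathbf 1-\mathbf e_j$ | $\Lambda-1$ |
| filler | $\zeta\sigma^2$ | absent | $\mathbf 1$ | $\Lambda$ |

There are $O(M^9)$ types in the table. Their total probability is at most $3\alpha/2$, because $\sigma^2\le\alpha T$. The remaining probability goes to a null type with no reward. The walk $S_t$ counts the background requests.

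In the matching block, node $j$ has capacity $b_j+(1+\deg^{\rm out}j)\zeta\sigma^2$. In the NRM block, the extra resource has capacity $Q$, port $v^-$ has capacity $Q-\rho_vU$, and every other node $j$ has capacity $Q+b_j$. In both blocks, every capacity is at least $Q/2$.

**Lemma 8.** *For either block there is a computable $\theta_4$ such that*
$$\Lambda V^{\rm on}=\theta_4-\mathrm{val}_3+O(M^{-27}\sigma).$$

### 4.3. Lower Bound on the Loss

Running $\Gamma$ blocks side by side gives the tight dependence on $\nu$.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$ and $d\ge1$. Consider either matching instances or NRM instances with consumptions in $\{0,1,2\}$. There is a polynomial-time algorithm that maps a quantified Boolean formula to an instance of this class, with polynomially bounded $T$, and a rational $\theta$, such that*
$$V^{\rm on}\ge\theta\ \text{ if the formula is true},\qquad V^{\rm on}\le\theta-\nu^{1/2-\varepsilon}\sqrt T\ \text{ if it is false}.$$
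*The instance satisfies $T\ge\nu^d$, $\ \min_jc_j\ge T/\nu^{1+\varepsilon}$ and $p_{\min}:=\min_ip_i\ge1/(\nu\sqrt T)$.*

*Proof.* Take $\Gamma=M^{\lceil200/\varepsilon\rceil}$ copies of the block, with disjoint resources and disjoint non-null types, over one horizon of length $T$. The non-null probabilities sum to at most $3/4$, and a single null type takes the rest. Then $\Gamma\le\nu\le\Gamma M^{10}$, so $\nu^\varepsilon\ge M^{200}$. The number $\nu$ does not depend on $D$. Let $D$ be the least power of two that is at least $\max\{M^{400},\nu^d\}$. Then $T\ge\nu^d$, and $T$ is polynomially bounded.

The optimal online reward is $\Gamma$ times that of one block. Indeed, optimal block policies can be run in parallel. Conversely, a policy for the whole instance induces a randomized policy for any one block, which simulates the other blocks' arrivals in its null periods.

Set
$$\theta=\frac\Gamma\Lambda\Big[\theta_4-\theta_3-M^{-26}\sigma\Big(\theta_2+\frac1{8N}\Big)\Big].$$
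Since $M\ge N^2$, Lemmas 6–8 give $V^{\rm on}\ge\theta$ for a true formula. For a false formula they give
$$\theta-V^{\rm on}\ge\frac{\Gamma M^{-26}\sigma}{4N\Lambda}\ge\Gamma M^{-35}\sigma\ge\tfrac12M^{-35}\sqrt{\Gamma T}\ge\tfrac12M^{-40}\sqrt{\nu T}\ge\nu^{1/2-\varepsilon}\sqrt T .$$
Here we used $\Lambda\le5M^8$ and (1).

Finally, every capacity is at least $Q/2\ge M^{-144}T/(16\Gamma)\ge T/\nu^{1+\varepsilon}$. Every type probability is at least $U/(MT)\ge M^{-14}/(2\sqrt{\Gamma T})\ge1/(\nu\sqrt T)$. ∎

**Theorem 2.** *Fix $\varepsilon\in(0,1)$, $A\ge0$, and either class of instances in Theorem 1. Consider the guarantee*
$$\mathrm{Loss}(\pi)\le\nu^{1/2-\varepsilon}\sqrt T+\nu^A\big(T^{1/2-\varepsilon}+p_{\min}^{-(1-\varepsilon)}\big). \tag{7}$$

*(a) If an efficient policy satisfies (7) on every instance of the class, then PSPACE = BPP.*

*(b) Suppose every instance has a policy satisfying (7) that is computed by a Boolean circuit whose size is bounded by a fixed polynomial in $T$ and the length of the data. Then PSPACE = MA, and the polynomial hierarchy collapses.*

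*Proof.* Apply Theorem 1 with $\varepsilon/2$, and write $G=\nu^{(1-\varepsilon)/2}\sqrt T\ge1$ for the gap. On the resulting instances, the right side of (7) is at most $(\nu^{1/2-\varepsilon}+2\nu^{A+1-d\varepsilon/2})\sqrt T$. This is at most $G/2$ for a large constant $d$.

The policy thus earns at least $\theta-G/2$ in expectation if the formula is true. If it is false, no policy earns more than $\theta-G$. Total rewards lie in $[0,T]$, so $O(T^2)$ simulations distinguish the two cases with probability at least $2/3$. This proves (a).

For (b), the prover sends the circuit. The verifier runs the same simulations, treating infeasible decisions as rejections. ∎

**Remark.** The control types have probabilities proportional to $T^{-1/2}$. This is why the theorems are consistent with bounded regret for a fixed distribution. Arlotto and Gurvich (2019) show that a dependence on $1/p_{\min}$ is necessary against the prophet. Theorem 2 shows that efficient policies cannot improve its exponent even against the optimal online policy, if the dependence on $\nu$ is to remain polynomial.

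## 5. Concluding Remarks

Unless PSPACE = BPP, the best worst-case loss of an efficient policy is $\sqrt{\nu T}$ up to a factor $\nu^{\varepsilon}$, for every $\varepsilon>0$. Booking limits attain this bound after solving one linear program. The distributional conditions in logarithmic guarantees are therefore more than a side effect of comparing with the prophet. Some such condition is needed even to approach the optimal online policy efficiently.

The result is a worst-case statement, and the polynomials in the reduction have very large degree. It also needs $m$ to grow, since dynamic programming solves both classes in polynomial time for fixed $m$. We do not know whether the factor $\nu^\varepsilon$ can be removed. Nor do we know whether polylogarithmic loss is possible in time $f(m)$ times a fixed polynomial.

# Appendix. Proofs of Lemmas

## A. Proof of Lemma 2

Write the formula as $\mathsf Q_1X_1\cdots\mathsf Q_hX_h\,\varphi$, where $\varphi$ is a nonempty conjunction of clauses with at most three literals each. We may assume that every variable occurs at most three times. To arrange this, replace its occurrences by new innermost existential variables, tied to the original by a cycle of implications.

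**Arithmetization.** Let $R'=h+h(h+1)/2$, and let $R$ be $R'$ plus the number of clauses. Work over the field $\mathbb F$ of size $q$, the least power of two that is at least $12R$. Let $\mathcal P$ be the set of univariate polynomials over $\mathbb F$ of degree at most three.

Represent clause $j$ by $C_j=1-\prod_l(1-l)$, where each literal $l$ is $X_i$ or $1-X_i$. Writing $P|_b$ for the substitution $X_i=b$, define
$$\forall_iP=P|_0P|_1,\qquad\exists_iP=1-(1-P|_0)(1-P|_1),\qquad \mathsf L_iP=(1-X_i)P|_0+X_iP|_1.$$
Let $O_1,\dots,O_{R'}$ be the sequence $\mathsf Q_1,\mathsf L_1,\mathsf Q_2,\mathsf L_1,\mathsf L_2,\dots,\mathsf Q_h,\mathsf L_1,\dots,\mathsf L_h$, and let $i_r$ be the index on which $O_r$ acts. Put $P_{R'}=\prod_jC_j$ and $P_{r-1}=O_rP_r$. Quantifiers are applied only to multilinear polynomials, so each $P_r$ has degree at most three in each variable. The polynomial $P_0$ is the constant truth value of the formula.

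Given challenges $x_1,\dots,x_R\in\mathbb F$, let $\mathbf w^1=(x_1,\dots,x_1)$. For $r\le R'$, obtain $\mathbf w^{r+1}$ from $\mathbf w^r$ by replacing coordinate $i_r$ with $x_{r+1}$. Define $f_r\in\mathcal P$ as follows.

- $f_0=P_0$.
- For $1\le r\le R'$, $f_r$ is $P_r$ as a function of coordinate $i_r$, with the other coordinates fixed at $\mathbf w^r$.
- For $j\ge1$, $f_{R'+j}$ is the constant $\prod_{j'>j}C_{j'}(\mathbf w^{R'+1})$.

Then $f_r$ depends only on $x_1,\dots,x_r$, and $f_R=1$. Moreover,
$$f_{r-1}(x_r)=o_r(f_r,x_{J_r})\qquad(1\le r\le R), \tag{8}$$
where $J_r\subseteq\{1,\dots,r\}$ is a fixed set of at most four indices that contains $r$. For $r\le R'$, the value $o_r(g,\cdot)$ is
$$g(0)g(1),\qquad 1-(1-g(0))(1-g(1)),\qquad\text{or}\qquad (1-w^r_{i_r})g(0)+w^r_{i_r}g(1),$$
according to the operator $O_r$. For $r=R'+j$ it is $C_j(\mathbf w^{R'+1})g(0)$.

**The game.** Each challenge consists of $\log_2q$ coins. After $x_r$, for $1\le r<R$, the player chooses numbers $z_{r,g}$ for $g\in\mathcal P$. Both $z_{0,\cdot}$ and $z_{R,\cdot}$ are fixed to be the indicator of the constant polynomial $1$. Insert unused numbers and coins so that they alternate, and let $K$ be the number of pairs.

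Let $\Phi=\Phi_0+\dots+\Phi_R$, where $\Phi_0=\sum_r(\sum_gz_{r,g}-1)^+$ and, for $r\ge1$,
$$\Phi_r=\sum_{x'\in\mathbb F^{J_r}}\sum_{b\in\mathbb F}\Big(\sum_{g:\,g(x'_r)=b}z_{r-1,g}-\sum_{g:\,o_r(g,x')=b}z_{r,g}-\operatorname{Ham}(x_{J_r},x')\Big)^+ .$$
Here $\operatorname{Ham}$ is the Hamming distance between bit strings. For fixed $x'$ it is affine in the coins, with coefficients in $\{0,\pm1\}$. So $\Phi$ has the required form and polynomial size.

If the formula is true, set $z_{r,g}=\mathbf 1\{g=f_r\}$. Then $\Phi_0=0$. Terms with $x'=x_{J_r}$ vanish by (8), and the other terms vanish because the Hamming distance is at least one. This proves (a).

If the formula is false, let $e_r=\sum_{g\ne f_r}z_{r,g}$, so that $e_0=1$ and $e_R=0$. Let $\mu_r$ be the sum of $z_{r-1,g}$ over those $g\ne f_{r-1}$ with $g(x_r)=f_{r-1}(x_r)$. Summing the terms with $x'=x_{J_r}$ and $b\ne f_{r-1}(x_r)$, and using (8), gives
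$$\Phi_r\ge e_{r-1}-\mu_r-e_r .$$
Condition on $\mathcal G_k$, where $k$ indexes the first coin of $x_r$. Then $f_{r-1}$ and $z_{r-1,\cdot}$ are fixed, and each value of $x_r$ has probability at most $q^{-1}(1+\frac1{2K})^K\le2/q$. Distinct members of $\mathcal P$ agree at no more than three points. Hence $\mathbb E\mu_r\le\frac6q\,\mathbb E\sum_gz_{r-1,g}$. Summing over $r$,
$$1\le\sum_{r\ge1}\mathbb E\Phi_r+\frac6q(R+\mathbb E\Phi_0)\le\mathbb E\Phi+\frac12 .\qquad∎$$

## B. Proof of Lemma 4

Let $\eta=N^{-6}$, $t_k=kT/N$ and $s_k=t_k-\eta T$. For $1\le k\le K$ define
$$\xi_k=\lfloor W_{t_k}/\eta^2\rfloor\bmod2,\qquad\hat z_k=N\bar u_k-(N-k)\xi_k .$$
Lemma 3(b), with period $2\eta^2\sigma$, gives
$$\big|\mathbb P(\xi_k=1\mid\mathcal F_{s_k})-\tfrac12\big|\le2\eta^{3/2}\le\eta . \tag{9}$$
We first analyze the cost
$$J=\frac1N\Phi(\hat z,\xi)+N\sum_{k=1}^K|\bar u_k-\xi_k| .$$
Since $\xi_k\in\{0,1\}$, we have $|\bar u_k-\xi_k|=\frac1T\sum_t|u_{k,t}-\xi_k|$. By (9), each summand with $t<s_k$ has expectation within $\eta$ of $\frac12$. Let $\Delta_k=\frac1T\sum_{t\ge t_k}|u_{k,t}-\xi_k|$. Then
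$$\Big|\mathbb E|\bar u_k-\xi_k|-\frac k{2N}-\mathbb E\Delta_k\Big|\le2\eta . \tag{10}$$
Put $\theta_1=K(K+1)/4$.

Suppose the formula is true, and take $z$ from Lemma 2(a). Let $u_{k,t}$ equal $0$ for $t<t_{k-1}$, equal $z_k$ for $t_{k-1}\le t<t_k$, and equal $\xi_k$ for $t\ge t_k$. Then $\hat z=z$ and $\Delta_k=0$. So $\mathbb EJ\le\theta_1+2N^2\eta$.

Suppose the formula is false, and let $u$ be any control. The variable $z_k=\frac NT\sum_{t<s_k}u_{k,t}$ is nonnegative and $\mathcal F_{s_k}$-measurable, and $|\hat z_k-z_k|\le N(\eta+\Delta_k)$. Lemma 2(b) applies with $\mathcal G_k=\mathcal F_{s_k}$. Since $\Phi/N$ is 1-Lipschitz in each $z_k$, (10) gives
$$\mathbb EJ\ge\frac1{2N}-N\sum_k(\eta+\mathbb E\Delta_k)+N\sum_k\Big(\frac k{2N}+\mathbb E\Delta_k-2\eta\Big)\ge\theta_1+\frac1{2N}-3N^2\eta .$$

It remains to put $J$ in the form (2). Write $N|\bar u_k-\xi_k|$ as $N$ copies of $(\bar u_k-\xi_k)^++(\xi_k-\bar u_k)^+$. Then $J$ is a sum of $I\le3N^2$ terms $(a_i\cdot\bar u+a_i''\cdot\xi-\beta_i')^+$, with $a_i\in\{0,\pm1\}^K$, $\|a_i''\|_\infty\le1$ and $|\beta_i'|\le1$.

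Let $\chi:\mathbb R\to[0,1]$ equal $\lfloor w/\eta^2\rfloor\bmod2$ at distance at least $\eta^3$ from $\eta^2\mathbb Z$, and interpolate linearly elsewhere. This function is $\eta^{-3}$-Lipschitz. Let $\kappa_k(\tau)=\eta^{-16}(\eta^8-|\tau-k/N|)^+$, which satisfies $\frac1T\sum_t\kappa_k(t/T)=1$. Define
$$\hat\xi_k=\frac1T\sum_t\kappa_k(t/T)\chi(W_t).$$
By Lemma 3(b), $\mathbb P(\chi(W_{t_k})\ne\xi_k)\le2\eta+\eta^2\sqrt N\le3\eta$. On the support of $\kappa_k$ we have $\mathbb E|W_t-W_{t_k}|\le\eta^4$. Hence $\mathbb E|\hat\xi_k-\xi_k|\le4\eta$.

Replacing $\xi$ by $\hat\xi$ in the $I$ terms therefore changes $\mathbb EJ$ by at most $12N^3\eta$, for every control. The result is (2) with $\phi_i(\tau,w)=\chi(w)\sum_ka''_{ik}\kappa_k(\tau)-\beta_i'$. ∎

## C. Proof of Lemma 5

On $[-N,N]^2$, the values and the Lipschitz constant of $\psi$ are bounded by $N^{O(1)}$. Reflection across the sides extends $\psi$ to a Lipschitz function with period $4N$ in each variable. Its Fejér mean of order $F$ has uniform error at most $N^{O(1)}F^{-1/2}$, and is a sum of $O(F^2)$ sinusoids of the form $f(\mathbf k\cdot x)$ with $\mathbf k\in\mathbb Z^2$.

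Take $F=N^{O(1)}$, compute the Fourier coefficients by Riemann sums, and replace each sinusoid by a rational piecewise linear approximation. In time $N^{O(1)}$ this yields a sum that is within $N^{-4}/2$ of $\psi$ on the square. Its constant term will be absorbed into $\beta$.

Let $B\ge1$, with $B=N^{O(1)}$, bound the absolute slopes of these functions. Split each of them as
$$f(\mathbf k\cdot x)=\big[f(\mathbf k\cdot x)+2B\,\mathbf k\cdot x\big]+\big[2B\,(-\mathbf k)\cdot x\big].$$
We may thus assume that the sum has $G=N^{O(1)}$ terms $f(\mathbf k\cdot x)$, each $f$ having slopes in $[1,3B]$. Set $\rho=N^{-4}/(6G)$.

Consider one term, and let $[-Z,Z]$ be the range of $\mathbf k\cdot x$ on the square. For each integer $v\ge1$ with $v\rho\le f(Z)-f(-Z)$, define
$$\lambda_v(x)=\frac{3B}\rho\Big(\mathbf k\cdot x-f^{-1}\big(f(-Z)+v\rho\big)\Big).$$
Then $\rho\cdot\#\{v:\lambda_v(x)>0\}$ is within $\rho$ of $f(\mathbf k\cdot x)-f(-Z)$. Consecutive $\lambda_v$ differ by at least one, so at most two of them satisfy $|\lambda_v(x)|<1$. For all the others,
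$$\big|u_v-\mathbf 1\{\lambda_v(x)>0\}\big|\le|\lambda_v(x)|\cdot\big|u_v-\mathbf 1\{\lambda_v(x)>0\}\big|=\lambda_v(x)^+-\lambda_v(x)u_v .$$
Take the union of these families over the $G$ terms, and collect the constants in $\beta$. The remaining error is at most $N^{-4}/2+3\rho G=N^{-4}$, which proves (3). ∎

## D. Proof of Lemma 7

In an optimal flow for (6), no node ships more than its positive excess, and no sink receives more than its allowance. Otherwise, reducing some flow would lower the cost. So (6) is a transportation problem in which each unshipped unit costs one.

Let $C_0$ be its value when the term multiplying $M^{-13}$ in (5) is deleted. The ports are then interchangeable, and their total load $U\sum_v\rho_v\le MU$ does not depend on $u$. Hence $C_0$ is a function of $S_T$ alone, and $\theta_3=\mathbb EC_0$ is computable. The deleted term is at most $4M^3$ in absolute value. Therefore
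$$G:=\frac{C(x(u))-C_0}{M^{-13}U}\qquad\text{satisfies}\qquad|G|\le4M^4 .$$
Since $M^{-13}U=M^{-26}\sigma$, it suffices to show that $\mathbb EG$ is within $O(1/M)$ of the objective of (4), uniformly in $u$.

Let $E=S_T-b_o=(W_T+M)\sigma$ and $\ell=\lfloor E/H\rfloor+1$. Call the outcome *good* if $|W_T|<M$ and $E\bmod H<H-2MU$. By Lemma 3, it fails to be good with probability at most $2e^{-M^2/4}+2M^{-5}+M^{-7}=O(M^{-5})$.

**Good outcomes.** The sinks can hold the entire supply and all arcs cost less than one, so everything is shipped.

Suppose that the source uses a sink $s'$ while some sink $s<s'$ has room or holds port load. Moving or exchanging load then changes the cost per unit by at most $M^{-9}\big(-4(s'-s)+2(s'-s)+1\big)<0$. Thus the source fills the sinks in order. It stops in the large sink of level $\ell$ and leaves at least $MU$ units of room there.

Port load in a higher level could move into that room, saving at least $M^{-9}$ per unit. So all port load goes to level $\ell$. The same argument applies to $C_0$.

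Within level $\ell$, only load from $A_{i(\ell)}$ benefits from the small sink, whose allowance is $U\beta_{i(\ell)}$. Consequently,
$$G=\sum_jg_j(w_\ell)y_j+I\big(y(A_{i(\ell)})-\beta_{i(\ell)}\big)^+ .$$

**Taking expectations.** Define $\tilde G$ on all outcomes by this formula, with $W_T$ in place of $w_\ell$. On good outcomes, $|G-\tilde G|\le M\cdot3M^2\cdot M^{-7}$. On all outcomes, $|\tilde G|=O(M^2(1+W_T^2))$. The outcomes that are not good therefore contribute at most
$$O(M^4)\cdot O(M^{-5})+O(M^2)\,\mathbb E\big[W_T^2\mathbf 1\{|W_T|\ge M\}\big]=O(1/M)$$
to $\mathbb E|G-\tilde G|$. The last step uses Cauchy–Schwarz, $\mathbb EW_T^4\le4$ and Lemma 3(a).

Finally, let $T'=(1-M^{-4})T$, and let $y'$ be the part of $y$ contributed by times $t<T'$. Then $\|y-y'\|_1\le M^{-3}$. Replacing $y$ by $y'$ changes both $I(y(A_{i(\ell)})-\beta_{i(\ell)})^+$ and $\sum_i(y(A_i)-\beta_i)^+$ by at most $M^{-2}$.

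The vector $y'$ is $\mathcal F_{T'}$-measurable. Lemma 3(b), with period $IH$, gives $|\mathbb P(i(\ell)=i\mid\mathcal F_{T'})-1/I|\le M^{-4}$. After the replacement, the two expressions therefore have expectations within $I^2\cdot M^{-4}\cdot M\le1/M$ of each other. ∎

## E. Proof of Lemma 8

**Port loads.** Let $x_{v^+}$ count the requests of control type $v$ that are sent to $v^+$ (matching) or accepted (NRM). Put $x_{v^-}=\rho_vU-x_{v^+}$ and $x_o=S_T$, and give the sinks zero load.

Let $\tilde u_{v,t}$ be the probability, given the history through period $t$, that a type-$v$ request arriving in period $t+1$ is counted in $x_{v^+}$. Then $x_{v^+}-\frac{\rho_vU}T\sum_t\tilde u_{v,t}$ is a sum of martingale differences with variance at most $U$. Hence
$$|\mathbb EC(x)-\mathbb EC(x(\tilde u))|\le M\sqrt U .$$
Future increments of the walk are independent of the history. So $u_t=\mathbb E[\tilde u_t\mid\mathcal F_T]$ is $\mathcal F_t$-measurable and defines a control. Since $C$ is convex, Jensen's inequality shows that every online policy satisfies
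$$\mathbb EC(x)\ge\mathrm{val}_3-M\sqrt U. \tag{11}$$
Conversely, let the *plan* route control requests at random, with the probabilities given by an optimal control for $\mathrm{val}_3$. The plan satisfies
$$\mathbb EC(x)\le\mathrm{val}_3+M\sqrt U. \tag{12}$$

**Upper bound for matching.** We may treat zero-reward assignments as rejections. Call the first resource listed for a type its *home*. Let $f_e$ count the requests of arc type $e$ sent to the sink, and let $\omega_j$ count the rejected requests with home $j$. Let $\delta_j$ be the number of non-background requests with home $j$, minus its mean.

If $X$ is the number of non-null requests, the reward and the capacity constraints are
$$X-\sum_e\gamma_ef_e-\sum_j\omega_j,\qquad \mathrm{ex}_j+\delta_j\le\omega_j . \tag{13}$$
The reward is thus at most $X-C(x)+\sum_j|\delta_j|$. Moreover, $\mathbb E\sum_j|\delta_j|=O(M^9)\sqrt{\zeta}\,\sigma=O(M^{-27}\sigma)$. By (11), the upper bound holds with $\theta_4=\mathbb EX$.

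**Upper bound for NRM.** Let $f_e$ count the accepted requests of arc type $e$. Let $\omega_j$ count the accepted local requests at $j$, and add the rejected background requests to $\omega_o$. Let $\omega_*\ge0$ be the unused capacity of the extra resource.

The reward multiplied by $\Lambda$, and the capacity constraints at the nodes, are
$$S_T+\Lambda(Q-\omega_*)-\sum_e\gamma_ef_e-\sum_j\omega_j,\qquad \mathrm{ex}_j\le\omega_j+\omega_* . \tag{14}$$
There are $\Lambda$ nodes, so the first expression is at most $S_T+\Lambda Q-C(x)$. By (11), the upper bound holds with $\theta_4=\alpha T+\Lambda Q$.

**Lower bounds.** Call the last $\zeta T$ periods the *final phase*. Before that phase, follow the plan for control requests and serve all background requests. Send the other non-null requests to their homes in the matching block, and reject them in the NRM block. Any request that does not fit is rejected. In the final phase, use the booking limit policy with the remaining capacities.

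We compare this policy with one that uses a fractional prophet in the final phase. By Lemma 1, the difference in expected reward, multiplied by $\Lambda$, is at most
$$O(M^8)\big(M^9+\sqrt\zeta\,\sigma+M^9\zeta\sigma\big)=O(M^{-27}\sigma).$$
It therefore suffices to exhibit a good completion for the prophet.

Call the arrivals *typical* if the count of each non-null type, both before and during the final phase, is within $\sigma^{3/2}$ of its mean. By Lemma 3(a) this fails with probability $O(M^9)e^{-\sigma/4}$. By (1), atypical arrivals contribute $O(1)$ to the expectations below.

For typical arrivals, continue the same rules to the end of the horizon, ignoring capacities. Let $x$ be the resulting loads, and let $f$ be optimal for $C(x)$. The number of control requests, the total flow, $\sum_j\mathrm{ex}_j^+$ and $\sum_j|\delta_j|$ add up to $O(M^9\sigma^{3/2})$. This is less than $Q$, because $\sigma\ge M^{400}$. Every arc, local and filler type present in the block arrives at least $Q$ times in the final phase. We can thus make the following changes using only requests from that phase.

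- In the matching block, send $f_e$ requests of arc type $e$ to the sink, and reject $(\mathrm{ex}_j+\delta_j)^+$ local requests at $j$. By (13), the allocation is feasible and earns at least $X-C(x)-\sum_j|\delta_j|$.
- In the NRM block, accept $f_e$ requests of arc type $e$, accept $\mathrm{ex}_j^+$ local requests at $j$, and accept enough fillers to make $\omega_*=0$. By (14), the allocation is feasible, and its reward multiplied by $\Lambda$ equals $S_T+\Lambda Q-C(x)$.

Consumptions are nonnegative, so feasibility of the completed allocation implies that no request was blocked before the final phase. The completion is therefore available to the prophet. Taking expectations and using (12) gives $\Lambda V^{\rm on}\ge\theta_4-\mathrm{val}_3-O(M^{-27}\sigma)$ for both blocks. ∎
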